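\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of the quenched CLT for stationary random fields under Hannan's condition}
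\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Reding and Peligrad (2020) proved that, under a projective condition of Hannan's type, the randomly centered sums of a stationary random field satisfy the central limit theorem (CLT) for almost every fixed past. The existing proofs reduce this statement to the quenched CLT for ortho-martingales of Peligrad and Voln\'{y} (2020). We give a direct proof under the same hypotheses, for cubes and for rectangles, in every dimension. It consists in observing the array of projections from a uniformly chosen site and summing out one coordinate at a time. No martingale approximation, truncation of the field or earlier quenched theorem is needed, and the ortho-martingale CLT comes out as a special case.
\end{abstract}

\section{Introduction}

A limit theorem for a stationary process is called quenched when it holds under the conditional law given the past, for almost every past. Conditioning destroys stationarity, so such a theorem does not follow from its unconditional form. For sequences, the quenched CLT holds for ergodic martingale differences (see Derriennic and Lin (2001)). After a random centering it also holds under the condition of Hannan (1973); see Cuny and Peligrad (2012), Cuny and Voln\'{y} (2013) and Voln\'{y} and Woodroofe (2014).

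For random fields with a commuting filtration, Voln\'{y} (2015) proved the CLT for ortho-martingales when one of the shifts is ergodic, and Peligrad and Voln\'{y} (2020) obtained its quenched form. Zhang, Reding and Peligrad (2020) extended the latter to fields satisfying Hannan's condition, and Reding and Zhang (2021) gave a functional version. Both extensions have two layers. The first is an almost sure approximation by a stationary ortho-martingale. The second is the theorem of Peligrad and Voln\'{y}. Its proof truncates the differences, applies the one-dimensional quenched CLT conditionally on a half-plane, and returns to the original conditioning by applying the ergodic theorem to suprema of conditional expectations.

The purpose of this note is to replace both layers by one short argument. The centered sum is exactly the sum of a triangular array of ortho-martingale differences. We fix the past once and look at this array from a uniformly chosen site of the box of summation. By the ergodic theorem, what we see converges in law to a stationary field which is ergodic in one direction. This property is inherited when that direction is summed out, the new limit being an i.i.d.\ Gaussian field. After $d$ such steps we arrive at the CLT. Apart from standard facts on weak convergence and ergodic averages, we rely only on McLeish's CLT and on the ergodic theorem for Dunford--Schwartz operators, both of which the earlier proofs also need.

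Several ingredients come from earlier work. The observation that sums along parallel lines become independent Gaussian variables, so that block averages of their squares concentrate, is due to Voln\'{y} (2015). For annealed theorems, induction on the dimension is used in Peligrad and Zhang (2018a) and Voln\'{y} (2019, 2026). Lemma \ref{one} is a nonstationary form of the CLT for row-wise stationary arrays in Section 3 of Peligrad and Zhang (2018a). Lemma \ref{erg} is a variant of the theorem of Maker (1940), and the splitting in its proof is the one used by Zhang, Reding and Peligrad (2020). Convergence seen from a uniform site is borrowed from the local convergence of graphs of Benjamini and Schramm (2001). Our contribution is to use it as the induction hypothesis, in place of stationarity. This gives Proposition \ref{array}, which involves no shift and no conditioning on the past, and which applies to the projections as they stand.

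Section 2 fixes the setting and states the theorems, for all dimensions at once. Section 3 contains the proofs. The two classical results we quote are stated in the Appendix. We do not revisit the functional CLT, or the projective criteria by which Zhang, Reding and Peligrad remove the centering; these require separate estimates.

\section{Preliminaries and Results}

Let $d\geq1$. Inequalities and minima of vectors in $\mathbb{Z}^{d}$ are taken coordinate by coordinate, and $\be_{1},\dots,\be_{d}$ are the unit vectors. For $\bn\geq\bo$ put $[\bn]=\{\bi:\bo\leq\bi\leq\bn\}$ and $|\bn|=n_{1}\cdots n_{d}$. We write $\bn\rightarrow\infty$ for $\min_{s}n_{s}\rightarrow\infty$, and $\Rightarrow$ for convergence in distribution.

Let $(\xi_{\bu})$ be the coordinate field on $\Omega=\mathbb{R}^{\mathbb{Z}^{d}}$, and let $P$ be a probability invariant under the coordinate shifts $T_{1},\dots,T_{d}$. Put
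\[
\hat{T}^{\bu}g=g\circ T_{1}^{u_{1}}\circ\cdots\circ T_{d}^{u_{d}},\qquad\cF_{\bu}=\sigma(\xi_{\bj}:\bj\leq\bu),\qquad E_{\bu}=E(\,\cdot\,|\cF_{\bu}),
\]
so that $\hat{T}^{\bu}E_{\ba}=E_{\ba+\bu}\hat{T}^{\bu}$. We denote by $P^{\omega}$ a regular version of $P(\,\cdot\,|\cF_{\bz})(\omega)$ and by $E^{\omega}$ its expectation.

\medskip
\noindent\textbf{Condition A.} The variable $X_{\bz}$ is $\cF_{\bz}$-measurable, centered and square integrable, and $X_{\bu}=\hat{T}^{\bu}X_{\bz}$. The filtration is commuting, that is, $E_{\ba}E_{\bu}=E_{\ba\wedge\bu}$ for all $\ba,\bu$. At least one of $T_{1},\dots,T_{d}$ is ergodic.
\medskip

The projection operators are $\cP_{\bu}=\prod_{s=1}^{d}(E_{\bu}-E_{\bu-\be_{s}})$. Their values are $\cF_{\bu}$-measurable, and
\begin{equation}
E_{\ba}\cP_{\bu}=\cP_{\bu}E_{\ba}=0\quad\text{unless }\ba\geq\bu, \label{proj}
\end{equation}
because $a_{s}<u_{s}$ implies $\ba\wedge\bu=\ba\wedge(\bu-\be_{s})$. In particular, their ranges in $L^{2}$ are mutually orthogonal. Define
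\[
S_{\bn}=\sum_{\bu\in[\bn]}X_{\bu},\qquad\bar{S}_{\bn}=\sum_{\bi\in[\bn]}\cP_{\bi}(S_{\bn}),\qquad R_{\bn}=S_{\bn}-\bar{S}_{\bn}.
\]
This is the decomposition of Peligrad and Zhang (2018b). Let $\bn^{A}$ be the vector $\bn$ with the coordinates in $A$ replaced by $0$. Telescoping in each coordinate gives
\begin{equation}
R_{\bn}=\sum_{\emptyset\neq A\subset\{1,\dots,d\}}(-1)^{\#A+1}E_{\bn^{A}}(S_{\bn}). \label{rest}
\end{equation}
For $d=2$ this reads $R_{n,m}=E_{n,0}(S_{n,m})+E_{0,m}(S_{n,m})-E_{0,0}(S_{n,m})$.

The two theorems below are Theorems 2.3 and 2.4 (for $d=2$) and Theorems 4.1 and 4.2 (for $d>2$) of Zhang, Reding and Peligrad (2020).

\begin{theorem}
\label{cubes}Suppose that Condition A holds and that
\begin{equation}
\sum_{\bu\geq\bz}\Vert\cP_{\bz}(X_{\bu})\Vert_{2}<\infty. \label{H2}
\end{equation}
Put $D=\sum_{\bu\geq\bz}\cP_{\bz}(X_{\bu})$ and $\sigma^{2}=ED^{2}$. Then $E\bar{S}_{\bn}^{2}/|\bn|\rightarrow\sigma^{2}$ as $\bn\rightarrow\infty$ and, for almost every $\omega$,
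\[
n^{-d/2}\bar{S}_{n,\dots,n}\Rightarrow N(0,\sigma^{2})\quad\text{under }P^{\omega}\text{ as }n\rightarrow\infty.
\]
\end{theorem}

For rectangles, let $\varphi(x)=x^{2}\log^{d-1}(1+|x|)$ and let $\Vert g\Vert_{\varphi}=\inf\{t>0:E\varphi(g/t)\leq1\}$ be the associated Luxemburg norm.

\begin{theorem}
\label{rect}Suppose that Condition A holds and that, in place of (\ref{H2}), we have the stronger condition
\begin{equation}
\sum_{\bu\geq\bz}\Vert\cP_{\bz}(X_{\bu})\Vert_{\varphi}<\infty. \label{Hphi}
\end{equation}
Then, with the same $\sigma^{2}$, for almost every $\omega$,
\[
|\bn|^{-1/2}\bar{S}_{\bn}\Rightarrow N(0,\sigma^{2})\quad\text{under }P^{\omega}\text{ as }\bn\rightarrow\infty.
\]
\end{theorem}

As in that paper, the centering can be dropped under a regularity assumption.

\begin{corollary}
\label{cor}In either theorem, $\bar{S}_{\bn}$ may be replaced by $S_{\bn}$ in the quenched CLT if, for each $s$, we have $|\bn|^{-1}E_{\bz}[(E_{\bn^{\{s\}}}S_{\bn})^{2}]\rightarrow0$ a.s.\ along the boxes considered in that theorem.
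\end{corollary}

\begin{remark}
If $X_{\bz}=\cP_{\bz}(X_{\bz})$, then $R_{\bn}=0$ and the series (\ref{H2}) and (\ref{Hphi}) have a single nonzero term. So the proof below also proves the quenched CLT for ortho-martingales of Peligrad and Voln\'{y} (2020).
\end{remark}

\section{Proofs}

We first prove a CLT for arrays on an arbitrary probability space. One ergodic lemma will then show that the array $(\cP_{\bi}(S_{\bn}))$ satisfies its hypotheses under $P^{\omega}$.

By an \emph{array} we mean a family $(Z_{\bi})_{\bi\geq\bo}$ of square integrable variables which vanish for $\bi\notin[\bn]$. The family and the box depend on a parameter $N$, omitted from the notation, and $\bn\rightarrow\infty$ as $N\rightarrow\infty$. It is an \emph{array of martingale differences} if
\begin{equation}
E(Z_{\bi}\,|\,Z_{\bj}:j_{s}<i_{s})=0\quad\text{for all }\bi\text{ and all }1\leq s\leq d. \label{md}
\end{equation}

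\begin{definition}
Let $\bI$ be uniform on $[\bn]$ and independent of the array. The array converges locally to a stationary square integrable field $(W_{\bh})_{\bh\geq\bz}$ if
\[
EZ_{\bI}^{2}\rightarrow EW_{\bz}^{2}\quad\text{and}\quad(Z_{\bI+\bh})_{\bh\in H}\Rightarrow(W_{\bh})_{\bh\in H}\quad\text{for every finite }H\subset\{\bh\geq\bz\}.
\]
\end{definition}

These two conditions make $Z_{\bI}^{2}$ uniformly integrable (Billingsley (1999), Theorem 3.6). Since the array vanishes outside the box, $P(|Z_{\bI+\bh}|>t)\leq P(|Z_{\bI}|>t)$ for $t>0$, so each $Z_{\bI+\bh}^{2}$ is uniformly integrable too. Hence local convergence implies
\begin{equation}
E\psi\big((Z_{\bI+\bh})_{\bh\in H}\big)\rightarrow E\psi\big((W_{\bh})_{\bh\in H}\big) \label{quad}
\end{equation}
for every continuous $\psi$ with $|\psi(x)|\leq C(1+\Vert x\Vert^{2})$.

\begin{lemma}
\label{one}Let $(Y_{l})_{1\leq l\leq m}$ be a one-dimensional array of martingale differences which converges locally to a stationary ergodic sequence $(V_{l})_{l\geq0}$, and let $v=EV_{0}^{2}$. Then $m^{-1/2}\sum_{l=1}^{m}Y_{l}\Rightarrow N(0,v)$.
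\end{lemma}

\begin{proof}
Let $L$ be the uniform index. The normalized sum has second moment $EY_{L}^{2}\rightarrow v$, which settles the case $v=0$. For $v>0$ we check the two conditions of Theorem \ref{McL}. For each $K>0$, by (\ref{quad}),
\[
\frac{1}{m}E\max_{l}Y_{l}^{2}\leq\frac{K}{m}+E(Y_{L}^{2}-K)^{+}\rightarrow E(V_{0}^{2}-K)^{+}.
\]
As $K$ is arbitrary, the left side tends to $0$. Next, fix $k$ and put $B_{l}=(Y_{l}^{2}+\dots+Y_{l+k-1}^{2})/k$. In $B_{1}+\dots+B_{m}$, the term $Y_{l}^{2}$ has weight $\min(l/k,1)$ for $l\leq m$. Therefore, by (\ref{quad}) again,
\[
E\Big|\frac{1}{m}\sum_{l=1}^{m}Y_{l}^{2}-v\Big|\leq\frac{k}{m}E\max_{l}Y_{l}^{2}+E|B_{L}-v|\rightarrow E\Big|\frac{1}{k}\sum_{l=0}^{k-1}V_{l}^{2}-v\Big|.
\]
By the mean ergodic theorem, the last quantity tends to $0$ as $k\rightarrow\infty$.
\end{proof}

\begin{prop}
\label{array}Let $(Z_{\bi})$ be an array of martingale differences which converges locally to a stationary field $(W_{\bh})$. Suppose that the variables $W_{\bh}$ are mutually orthogonal, with $EW_{\bz}^{2}=\sigma^{2}$, and that their joint law is ergodic under the shift of the first coordinate. Then
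\[
|\bn|^{-1/2}\sum_{\bi\in[\bn]}Z_{\bi}\Rightarrow N(0,\sigma^{2}).
\]
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=1$ being Lemma \ref{one}. For $d\geq2$, write $\bn=(m,\bn')$ and $\bI=(L,\bJ)$, and sum out the first coordinate:
\[
Z_{\bj}'=\frac{1}{\sqrt{m}}\sum_{l=1}^{m}Z_{l,\bj}.
\]
By (\ref{md}) for $s\geq2$, this is an array of martingale differences on $[\bn']$, and it has the same normalized sum as $Z$. We claim that it converges locally to a field of i.i.d.\ $N(0,\sigma^{2})$ variables. Such a field is orthogonal and ergodic in every direction, so the claim and the induction hypothesis complete the proof.

By orthogonality in $l$, we have $E(Z_{\bJ}')^{2}=EZ_{\bI}^{2}\rightarrow\sigma^{2}$. Now take finitely many real numbers $c_{\bh}$, indexed by $\bh\geq\bz$ in $\mathbb{Z}^{d-1}$, and put
\[
Y_{l}=\sum_{\bh}c_{\bh}Z_{l,\bJ+\bh},\qquad V_{l}=\sum_{\bh}c_{\bh}W_{l,\bh}.
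\]
Since $\bJ$ is independent of $Z$, condition (\ref{md}) for $s=1$ shows that $(Y_{l})$ is an array of martingale differences. Since $Y_{L+l}=\sum_{\bh}c_{\bh}Z_{\bI+(l,\bh)}$, it converges locally to $(V_{l})$, by (\ref{quad}). The sequence $(V_{l})$ is stationary and ergodic, and $EV_{0}^{2}=\sigma^{2}\sum_{\bh}c_{\bh}^{2}$. Lemma \ref{one} gives
\[
\sum_{\bh}c_{\bh}Z_{\bJ+\bh}'=\frac{1}{\sqrt{m}}\sum_{l=1}^{m}Y_{l}\Rightarrow N\Big(0,\sigma^{2}\sum_{\bh}c_{\bh}^{2}\Big),
\]
and the claim follows by the Cram\'{e}r--Wold device.
\end{proof}

We return to the setting of Condition A and relabel the coordinates so that $T_{1}$ is ergodic. The two theorems are proved together, with the following convention. For Theorem \ref{cubes}, $\bn$ runs over the vectors $(n,\dots,n)$ and $\cL=L^{1}$. For Theorem \ref{rect}, $\bn$ is unrestricted and $\cL$ is the space of $g$ with $E[|g|\log^{d-1}(1+|g|)]<\infty$.

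\begin{lemma}
\label{erg}Let $(g_{\bk})_{\bk\geq\bz}$ satisfy $\sup_{\bk}|g_{\bk}|\in\cL$ and $g_{\bk}\rightarrow g$ a.s.\ as $\min_{s}k_{s}\rightarrow\infty$. Then
\[
\frac{1}{|\bn|}\sum_{\bi\in[\bn]}E_{\bz}(\hat{T}^{\bi}g_{\bn-\bi})\rightarrow Eg\quad\text{a.s.\ as }\bn\rightarrow\infty.
\]
\end{lemma}

\begin{proof}
Put $A_{\bn}G=|\bn|^{-1}\sum_{\bi\in[\bn]}E_{\bz}\hat{T}^{\bi}G$ for $G\in\cL$. The operators $Q_{s}=E_{\bz}\hat{T}^{\be_{s}}$ are positive contractions of $L^{1}$ and $L^{\infty}$, and $Q_{s}E_{\bz}\hat{T}^{\bi}=E_{\bz}\hat{T}^{\bi+\be_{s}}$ by the tower property. Thus they commute, and $E_{\bz}\hat{T}^{\bi}=Q_{1}^{i_{1}}\cdots Q_{d}^{i_{d}}$ for $\bi\geq\bo$. By Theorem \ref{DS}, $A_{\bn}G$ converges a.s. The limit is $EG$, since $T_{1}$ is ergodic and
\[
\Vert A_{\bn}G-EG\Vert_{1}\leq\Big\Vert\frac{1}{n_{1}}\sum_{l=1}^{n_{1}}G\circ T_{1}^{l}-EG\Big\Vert_{1}\rightarrow0.
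\]
In particular $A_{\bn}g\rightarrow Eg$ a.s. For an integer $c\geq0$ let $G_{c}=\sup_{\bk\geq c\bo}|g_{\bk}-g|\in\cL$. We bound $|g_{\bn-\bi}-g|$ by $G_{c}$ if $\bi\in[\bn-c\bo]$ and by $G_{0}$ otherwise. This gives
\[
\frac{1}{|\bn|}\sum_{\bi\in[\bn]}E_{\bz}\hat{T}^{\bi}|g_{\bn-\bi}-g|\leq A_{\bn}G_{c}+A_{\bn}G_{0}-\frac{|\bn-c\bo|}{|\bn|}A_{\bn-c\bo}G_{0}\rightarrow EG_{c}\quad\text{a.s.}
\]
Finally, $EG_{c}\rightarrow0$ as $c\rightarrow\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cubes} and \ref{rect}]
Put
\[
\Delta_{\bk}=\sum_{\bz\leq\bu\leq\bk}\cP_{\bz}(X_{\bu}),\qquad f=\sum_{\bu\geq\bz}|\cP_{\bz}(X_{\bu})|,
\]
an empty sum being $0$. The triangle inequality, with (\ref{H2}) or (\ref{Hphi}) respectively, shows that $f^{2}\in\cL$. Hence $|\Delta_{\bk}|\leq f$, and $\Delta_{\bk}\rightarrow D$ a.s.\ and in $L^{2}$. By (\ref{proj}), for $\bi\geq\bo$,
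\[
Z_{\bn,\bi}:=\cP_{\bi}(S_{\bn})=\hat{T}^{\bi}\Delta_{\bn-\bi}.
\]
These variables vanish outside $[\bn]$, are orthogonal, and add up to $\bar{S}_{\bn}$. In particular, $E\bar{S}_{\bn}^{2}/|\bn|$ is the average of $E\Delta_{\bk}^{2}$ over $\bz\leq\bk\leq\bn-\bo$, and so it tends to $\sigma^{2}$ along arbitrary rectangles.

The stationary field $W_{\bh}=\hat{T}^{\bh}D$ is orthogonal, because $W_{\bh}=\cP_{\bh}(W_{\bh})$. It is ergodic in the first direction, because $T_{1}$ is. By Proposition \ref{array}, it remains to show that, for almost every $\omega$, the array $(Z_{\bn,\bi})$ satisfies (\ref{md}) and converges locally to $W$ under $P^{\omega}$.

\emph{Martingale property.} Given $\bi\in[\bn]$ and $s$, let $\ba$ be the vector $\bn$ with its $s$-th coordinate replaced by $i_{s}-1$. Then $\cF_{\bz}\subset\cF_{\ba}$, and $Z_{\bn,\bj}$ is $\cF_{\ba}$-measurable whenever $j_{s}<i_{s}$. By (\ref{proj}), $E_{\bz}(Z_{\bn,\bi}1_{B})=0$ a.s.\ for each $B\in\cF_{\ba}$. Let $B$ run over a countable algebra generating $\cF_{\ba}$. We conclude that, off a single null set, all the $Z_{\bn,\bi}$ are in $L^{2}(P^{\omega})$ and satisfy (\ref{md}) under $P^{\omega}$.

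\emph{Local convergence.} Let $\psi$ be one of the countably many functions
\[
x_{\bz}^{2},\qquad\cos\Big(\sum_{\bh\in H}c_{\bh}x_{\bh}\Big),\qquad\sin\Big(\sum_{\bh\in H}c_{\bh}x_{\bh}\Big),
\]
where $H\ni\bz$ is a finite subset of $\{\bh\geq\bz\}$ and the $c_{\bh}$ are rational. The variables $g_{\bk}=\psi((\hat{T}^{\bh}\Delta_{\bk-\bh})_{\bh\in H})$ are bounded in absolute value by $1+f^{2}$ and converge a.s.\ to $\psi((W_{\bh})_{\bh\in H})$. Moreover, $\hat{T}^{\bi}g_{\bn-\bi}=\psi((Z_{\bn,\bi+\bh})_{\bh\in H})$. So, by Lemma \ref{erg}, off a single null set and for all these $\psi$,
\[
\frac{1}{|\bn|}\sum_{\bi\in[\bn]}E^{\omega}\psi\big((Z_{\bn,\bi+\bh})_{\bh\in H}\big)\rightarrow E\psi\big((W_{\bh})_{\bh\in H}\big).
\]
Fix such an $\omega$ and any sequence $\bn\rightarrow\infty$ allowed by the convention. The choice $\psi=x_{\bz}^{2}$ gives the convergence of the second moments, and with it the tightness of $(Z_{\bn,\bI+\bh})_{\bh\in H}$. The other choices show that every limit law of this vector has the characteristic function of $(W_{\bh})_{\bh\in H}$ at rational points, hence everywhere. This is local convergence.
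\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $s\in A$, then $\bz\leq\bn^{A}\leq\bn^{\{s\}}$, and Jensen's inequality gives $E_{\bz}[(E_{\bn^{A}}S_{\bn})^{2}]\leq E_{\bz}[(E_{\bn^{\{s\}}}S_{\bn})^{2}]$. By (\ref{rest}), $E^{\omega}R_{\bn}^{2}/|\bn|\rightarrow0$ for almost every $\omega$, and Slutsky's lemma applies.
\end{proof}

\begin{remark}
The ortho-martingale approximation was not used, but it follows at once. Put $M_{\bn}=\sum_{\bi\in[\bn]}W_{\bi}$. Conditional orthogonality and Lemma \ref{erg}, with $g_{\bk}=(\Delta_{\bk}-D)^{2}$, give
\[
\frac{1}{|\bn|}E_{\bz}(\bar{S}_{\bn}-M_{\bn})^{2}=\frac{1}{|\bn|}\sum_{\bi\in[\bn]}E_{\bz}(\hat{T}^{\bi}g_{\bn-\bi})\rightarrow0\quad\text{a.s.}
\]
\end{remark}

\section{Appendix}

The first result is a special case of Theorem 2.3 in McLeish (1974).

\begin{theorem}[Martingale CLT]
\label{McL}For each $N$, let $(\eta_{N,l})_{1\leq l\leq m_{N}}$ be square integrable martingale differences. If $E\max_{l}\eta_{N,l}^{2}\rightarrow0$ and $\sum_{l}\eta_{N,l}^{2}$ converges in probability to a constant $v>0$, then $\sum_{l}\eta_{N,l}\Rightarrow N(0,v)$.
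\end{theorem}

For the second result, see Krengel (1985), Chapter 6: Theorem 3.5 for part (a) and Theorem 1.1 for part (b).

\begin{theorem}[Ergodic theorem for Dunford--Schwartz operators]
\label{DS}Let $Q_{1},\dots,Q_{d}$ be commuting positive linear contractions of both $L^{1}(P)$ and $L^{\infty}(P)$. The averages
\[
\frac{1}{|\bn|}\sum_{\bi\in[\bn]}Q_{1}^{i_{1}}\cdots Q_{d}^{i_{d}}G
\]
converge almost surely

\noindent(a) as $\bn=(n,\dots,n)\rightarrow\infty$, if $G\in L^{1}$;

\noindent(b) as $\bn\rightarrow\infty$ without restriction, if $E[|G|\log^{d-1}(1+|G|)]<\infty$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BS}Benjamini, I. and Schramm, O. (2001). Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6, no. 23.

\bibitem{B}Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem{CP}Cuny, C. and Peligrad, M. (2012). Central limit theorem started at a point for stationary processes and additive functionals of reversible Markov chains. \emph{J. Theoret. Probab.} 25, 171--188.

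\bibitem{CV}Cuny, C. and Voln\'{y}, D. (2013). A quenched invariance principle for stationary processes. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10, 107--115.

\bibitem{DL}Derriennic, Y. and Lin, M. (2001). The central limit theorem for Markov chains with normal transition operators, started at a point. \emph{Probab. Theory Related Fields} 119, 508--528.

\bibitem{H}Hannan, E. J. (1973). Central limit theorems for time series regression. \emph{Z. Wahrsch. Verw. Gebiete} 26, 157--170.

\bibitem{K}Krengel, U. (1985). \emph{Ergodic Theorems}. De Gruyter, Berlin.

\bibitem{Ma}Maker, P. T. (1940). The ergodic theorem for a sequence of functions. \emph{Duke Math. J.} 6, 27--30.

\bibitem{Mc}McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.

\bibitem{PV}Peligrad, M. and Voln\'{y}, D. (2020). Quenched invariance principles for orthomartingale-like sequences. \emph{J. Theoret. Probab.} 33, 1238--1265. arXiv:1802.09106.

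\bibitem{PZa}Peligrad, M. and Zhang, N. (2018a). On the normal approximation for random fields via martingale methods. \emph{Stochastic Process. Appl.} 128, 1333--1346. arXiv:1702.01143.

\bibitem{PZb}Peligrad, M. and Zhang, N. (2018b). Martingale approximations for random fields. \emph{Electron. Commun. Probab.} 23, no. 28.

\bibitem{RZ}Reding, L. and Zhang, N. (2021). On the quenched functional central limit theorem for stationary random fields under projective criteria. arXiv:2106.01672.

\bibitem{V15}Voln\'{y}, D. (2015). A central limit theorem for fields of martingale differences. \emph{C. R. Math. Acad. Sci. Paris} 353, 1159--1163.

\bibitem{V19}Voln\'{y}, D. (2019). On limit theorems for fields of martingale differences. \emph{Stochastic Process. Appl.} 129, 841--859.

\bibitem{V26}Voln\'{y}, D. (2026). On convergence to non normal laws for ergodic random fields. arXiv:2605.31085.

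\bibitem{VW}Voln\'{y}, D. and Woodroofe, M. (2014). Quenched central limit theorems for sums of stationary processes. \emph{Statist. Probab. Lett.} 85, 161--167.

\bibitem{ZRP}Zhang, N., Reding, L. and Peligrad, M. (2020). On the quenched central limit theorem for stationary random fields under projective criteria. \emph{J. Theoret. Probab.} 33, 2351--2379. arXiv:1809.08686.

\end{thebibliography}

\end{document}
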